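\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{array}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\BK}{\mathrm{BK}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Tight output sensitive bounds for the Bron--Kerbosch algorithm:\\ no pivot rule is output polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph with $n$ vertices and $\alpha$ maximal cliques, we ask how long the Bron--Kerbosch algorithm takes to list them. This algorithm dates from 1973. It is the standard method in practice, and the fastest programs for link streams are built on it. Its worst case is known as a function of $n$, and its delay can be exponential, but it was not known whether a good choice of pivots makes its total time polynomial in $n$ and $\alpha$. We show that no choice does, and we determine the cost of the best one. We first construct graphs with at most $n$ maximal cliques on which every pivot rule makes $n^{(1-o(1))\log n/\log\log n}$ recursive calls. The bound is unconditional and holds for rules with unlimited computing power. On other graphs, every rule makes $2^{n^{1/5}}$ calls per maximal clique. We then give a pivot rule which makes $O(n^3)\,\alpha^{(1+o(1))\log n/\log\log n}$ calls on every graph, so that the first bound is tight, including the constant in the exponent. The rule used in practice, due to Tomita, Tanaka and Takahashi, is far from this optimum: it makes $2^{\Omega(n)}$ calls on graphs with at most $n^3$ maximal cliques, however ties are broken. Finally, we transfer the lower bounds to link streams, where they show that the factor exponential in the clique size in the analysis of Baudin, Magnien and Tabourier is not an artifact. The proofs use graphs built from cover-free families, a counting argument on the search tree, and Shearer's inequality.
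\end{abstract}

\section{Introduction}

Listing the maximal cliques of a graph is a basic step in the analysis of networks, static or temporal. A graph with $n$ vertices can have $3^{n/3}$ maximal cliques \cite{MM65}, but the graphs met in applications have far fewer. One therefore wants a running time that is small whenever the number $\alpha$ of maximal cliques is small. An algorithm is \emph{output polynomial} if its total time is polynomial in $n$ and $\alpha$.

Such algorithms have existed since the work of Tsukiyama et al.\ \cite{TIAS77}. In practice, however, the method of choice is the older backtracking algorithm of Bron and Kerbosch \cite{BK73}, which prunes its search with a \emph{pivot} vertex and is usually faster \cite{TTT06,ELS13}. It is natural to hope that this behavior has a proof, that is, that some way of choosing the pivots makes the algorithm output polynomial. This paper settles the question.

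\paragraph*{Pivot rules in static graphs} Tomita, Tanaka and Takahashi \cite{TTT06} choose a pivot which minimizes the number of branches. We call this the \emph{greedy rule}. They proved that it runs in time $O(3^{n/3})$, and left open its complexity in terms of $\alpha$. Other rules were studied by Koch \cite{Koc01}, by Cazals and Karande \cite{CK08} and by Naud\'e \cite{Nau16}. Eppstein, L\"offler and Strash \cite{ELS13} follow a degeneracy ordering at the first level of the recursion and use the greedy rule below it. They obtain time $O(kn3^{k/3})$ on graphs of degeneracy $k$. The preprint \cite{Man19} studies the output sensitivity of this variant.

The closest work to ours is that of Conte and Tomita \cite{CT22}. They proved that the greedy rule can have delay $\Omega(3^{n/6})$, and that no efficiently computable rule has polynomial delay unless $\mathrm{P}=\mathrm{NP}$. They also proved that the time per maximal clique is polynomial when the clique number is logarithmic. Their lower bounds concern the wait between two outputs. A long wait can be paid for by many outputs elsewhere in the execution, so a bound on the delay does not exclude a total time polynomial in $n$ and $\alpha$. As far as we know, it was open whether the greedy rule is output polynomial, and whether any rule is.

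\paragraph*{Pivot rules in link streams} The same question arose for the maximal cliques of link streams \cite{VLM16}. Himmel et al.\ \cite{HMNS17} adapted the Bron--Kerbosch algorithm and its pivots to this setting, and Baudin, Magnien and Tabourier \cite{BMT24} gave an adaptation which handles more than $10^8$ links. The output sensitive bound of \cite{BMT24} contains a factor $1/r$, where $r$ is the fraction of the leaves of the search tree that yield a maximal clique. This factor is at most $2^\omega$, where $\omega$ is the largest size of a clique. It can be exponential without pivots, and it stays below $2$ in the experiments with pivots.

Our starting point is the recent paper of Manoussakis \cite{Man26}. It records the worst-case effect of pivoting and the behavior of $1/r$ as open problems, and it obtains polynomial delay for link streams by calling an algorithm such as that of \cite{TIAS77} as a subroutine. We show that no improvement of the pivots could have given this guarantee.

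\paragraph*{Related questions} Lower bounds for whole classes of branching algorithms go back to Chv\'atal \cite{Chv77}. Our counting argument is in the style of the Prover--Delayer games for tree-like resolution \cite{PI00}, which Beyersdorff, Galesi and Lauria applied to cliques \cite{BGL13}. The hard graphs in those works have many maximal cliques, whereas ours must have few. To achieve this we use cover-free families \cite{KS64,EFF85}. For the upper bound we separate frequent and rare vertices, an idea we take from the dualization algorithm of Fredman and Khachiyan \cite{FK96}, whose running time has an exponent of the same form. We combine it with Shearer's inequality \cite{CGFS86}, which Grohe and Marx \cite{GM14} used to bound the number of partial solutions of a constraint satisfaction problem.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright}p{3.7cm}>{\raggedright}p{2.9cm}>{\raggedright\arraybackslash}p{8.0cm}@{}}
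\toprule
Reference & Pivot rule & Bound\\
\midrule
Tomita et al.\ \cite{TTT06} & greedy & time $O(3^{n/3})$\\
Eppstein et al.\ \cite{ELS13} & greedy, ordered & time $O(kn3^{k/3})$\\
Conte and Tomita \cite{CT22} & greedy & delay $\Omega(3^{n/6})$\\
Conte and Tomita \cite{CT22} & every efficient rule & no polynomial delay unless $\mathrm{P}=\mathrm{NP}$\\
\midrule
This paper, Thm.~\ref{thm:lower} & every rule & at least $n^{(1-o(1))\log n/\log\log n}$ calls, with $\alpha\le n$\\
This paper, Thm.~\ref{thm:perclique} & every rule & at least $2^{n^{1/5}}\alpha$ calls\\
This paper, Thm.~\ref{thm:upper} & a new rule & $O(n^3)\,\alpha^{(1+o(1))\log n/\log\log n}$ calls on all graphs\\
This paper, Thm.~\ref{thm:greedy} & greedy & $2^{\Omega(n)}$ calls, with $\alpha\le n^3$\\
This paper, Cor.~\ref{cor:els} & greedy, ordered & $2^{\Omega(k)}$ calls, with $n=2k+1$ and $\alpha=O(k^4)$\\
\bottomrule
\end{tabular}
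\caption{Bounds for the Bron--Kerbosch algorithm on graphs with $n$ vertices, degeneracy $k$ and $\alpha$ maximal cliques. ``Ordered'' means that the first level follows a degeneracy ordering.}\label{tab:sota}
\end{table}

\paragraph*{Our contributions} Table~\ref{tab:sota} lists the results. Our main theorem determines the cost of the best possible pivots. Let $B(G)$ be the smallest number of recursive calls that the algorithm can make on $G$, over all choices of the pivots and of the order of the branches. Let $B(n,a)$ be the maximum of $B(G)$ over the graphs with $n$ vertices and at most $a$ maximal cliques.

\begin{theorem}\label{thm:main}
Let $a=a(n)$ satisfy $\log a/\log\log n\to\infty$ and $\log a\le(\log n)^{1+o(1)}$. Then
\[
B(n,a)=a^{(1+o(1))\log n/\log\log n}.
\]
In particular, $B(n,n)=n^{(1+o(1))\log n/\log\log n}$, and no pivot rule is output polynomial.
\end{theorem}

The lower bound uses no complexity assumption, and the same graphs are hard for all rules, deterministic or randomized. It holds for a wider class of backtracking algorithms, which may branch on any candidate at any moment. In our graphs, every vertex selects one point of a small ground set and forbids some other points. A maximal clique is determined by its selected points, so there are few maximal cliques. The forbidden sets, on the other hand, are so diverse that the pruning test cannot succeed in a large upper part of the search tree. We give an explicit family, which also resists much stronger pruning tests, and a random family, which reaches the optimal constant.

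For the upper bound, we attach to every call a small subset of its current clique, called its base. Either some pivot forces the base to grow in every branch, which can happen only a few times, or the call is almost determined by its base and by a set of frequent vertices. Shearer's inequality shows that there are few such sets. The resulting rule is costly to evaluate, and its role is to show that the lower bound cannot be improved.

In a last part, we show that the greedy rule is exponentially worse than the optimum, with or without a degeneracy ordering, and we carry the lower bounds over to link streams.

Section~\ref{sec:defs} fixes the model and Section~\ref{sec:basic} contains the basic lemmas. The lower bounds for all rules are proved in Section~\ref{sec:lower}, and the matching upper bound in Section~\ref{sec:upper}. Section~\ref{sec:greedy} treats the greedy rule and Section~\ref{sec:streams} treats link streams. Section~\ref{sec:conclusion} lists open questions.

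\section{Definitions}\label{sec:defs}

Graphs are finite, simple and undirected. We write $n\ge2$ for the number of vertices of $G=(V,E)$, $\alpha$ for its number of maximal cliques, and $N(v)$ for the set of neighbors of $v$. Two distinct vertices \emph{conflict} if they are not adjacent. Cliques may be empty. For a clique $R$, we let $N(R)$ be the set of vertices adjacent to all the vertices of $R$, with $N(\emptyset)=V$. The logarithm $\log$ is in base $2$, and $\ln$ is the natural logarithm.

\begin{algorithm}[t]
\caption{$\BK(R,P,X)$. The first call is $\BK(\emptyset,V,\emptyset)$.}\label{alg:bk}
\eIf{$P\cup X=\emptyset$}{Output $R$.}{
  Choose a pivot $u\in P\cup X$\;
  \For{every $v\in P\setminus N(u)$, in some order}{
    $\BK(R\cup\{v\},\,P\cap N(v),\,X\cap N(v))$\;
    Move $v$ from $P$ to $X$\;
  }
}
\end{algorithm}

The Bron--Kerbosch algorithm is Algorithm~\ref{alg:bk}. The set $R$ is the current clique, $P$ holds the candidates, and $X$ holds the excluded vertices. A \emph{pivot rule} chooses the pivot and the order of the loop in every call. It may use the whole graph, the history of the execution, random bits and unlimited time. We count only the calls. The \emph{greedy rule} chooses a pivot $u\in P\cup X$ minimizing $|P\setminus N(u)|$.

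Our lower bounds for all rules hold in the following more permissive model.

\begin{definition}\label{def:backtracking}
In a \emph{backtracking execution}, a call with sets $(R,P,X)$ repeatedly chooses an arbitrary $v\in P$, makes the call $(R\cup\{v\},P\cap N(v),X\cap N(v))$, and moves $v$ from $P$ to $X$. It may end this loop only when $P$ is empty or some vertex of $X$ is adjacent to all the vertices of $P$. The first call is $(\emptyset,V,\emptyset)$. We let $B^*(G)$ be the smallest number of calls of a backtracking execution on $G$.
\end{definition}

When the loop of Algorithm~\ref{alg:bk} ends, the pivot belongs to $X$ and is adjacent to all the remaining candidates. Hence every execution of Algorithm~\ref{alg:bk} is a backtracking execution, and $B^*(G)\le B(G)$. The model also contains the algorithm without pivots, the variant of \cite{ELS13}, and rules which choose a new pivot after every branch.

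The calls of an execution form a rooted tree, and the depth of a call is $|R|$. We will use two facts, both immediate by induction. At every moment, $P$ and $X$ form a partition of $N(R)$. Moreover, a call is determined by the sequence in which the vertices of $R$ were added.

We also need two classical inequalities. By Chernoff's bound, a binomial random variable with mean $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$. The second one is due to Shearer.

\begin{lemma}[\cite{CGFS86}]\label{lem:shearer}
Let $\cF$ be a family of subsets of a finite set $U$. Let $U_1,\dots,U_m$ be subsets of $U$, not necessarily distinct, such that every element of $U$ lies in at least $t>0$ of them. Then
\[
|\cF|^{t}\le\prod_{i=1}^m\bigl|\{F\cap U_i: F\in\cF\}\bigr|.
\]
\end{lemma}

\section{Basic results}\label{sec:basic}

We first isolate a property which forces a large search tree. We then define a class of graphs with few maximal cliques, and give a criterion for this property in that class.

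\begin{definition}
Let $D\ge1$. A clique $R$ is \emph{$D$-rich} if $N(R)$ is not empty and every vertex of $N(R)$ conflicts with at least $D$ vertices of $N(R)$.
\end{definition}

\begin{lemma}\label{lem:nostop}
In a backtracking execution, a call whose clique $R$ is $D$-rich cannot end its loop while $|X|<D$.
\end{lemma}

\begin{proof}
The set $N(R)=P\cup X$ has more than $D$ vertices, so $P$ is not empty. Every $x\in X$ conflicts with at least $D$ vertices of $P\cup X$. Fewer than $D$ of them are in $X$, so one of them is in $P$.
\end{proof}

The next lemma tolerates some cliques that are not rich. This is what will give the exact constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:count}
Let $s,M\ge1$ be integers. Assume that, for every $0\le j<s$, at most $M^j/(2s)$ sequences of $j$ distinct vertices form a clique which is not $sM$-rich. Then $B^*(G)\ge M^s/2$.
\end{lemma}

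\begin{proof}
Fix a backtracking execution. Say that the first call is \emph{early}, and that the first $M$ calls made by an early call are early. Passing from a call to one of its first $M$ children adds at most $M-1$ vertices to $X$. Thus an early call of depth $j$ starts with $|X|\le j(M-1)$.

Consider an early call of depth $j<s$ whose clique is $sM$-rich. As long as it has made fewer than $M$ calls, we have $|X|\le(j+1)(M-1)<sM$. By Lemma~\ref{lem:nostop}, it makes at least $M$ calls.

Let $g_j$ be the number of early calls of depth $j$. Distinct calls have distinct sequences of added vertices, so at most $M^j/(2s)$ calls of depth $j$ have a clique which is not $sM$-rich. Therefore
\[
g_{j+1}\ge M\Bigl(g_j-\frac{M^j}{2s}\Bigr),\qquad\text{that is,}\qquad\frac{g_{j+1}}{M^{j+1}}\ge\frac{g_j}{M^j}-\frac1{2s}.
\]
Since $g_0=1$, we obtain $g_s\ge M^s/2$.
\end{proof}

\begin{definition}
Let $\Omega$ be a set of $ch$ \emph{points}, partitioned into $c$ \emph{blocks} of $h\ge2$ points. In a \emph{marked graph}, every vertex $v$ has a \emph{mark} $p_v\in\Omega$ and a set $A_v\subseteq\Omega\setminus\{p_v\}$ of points that it \emph{forbids}. Two distinct vertices $u$ and $v$ conflict if and only if $p_u\in A_v$, or $p_v\in A_u$, or $p_u$ and $p_v$ are distinct points of the same block.
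\end{definition}

\begin{lemma}\label{lem:few}
A marked graph has at most $(h+1)^c$ maximal cliques.
\end{lemma}

\begin{proof}
Let $K$ be a maximal clique and let $S$ be the set of marks of its vertices. Then $S$ has at most one point in every block. Let $K_S$ be the set of all vertices $v$ with $p_v\in S$ and $A_v\cap S=\emptyset$. No two vertices of $K_S$ conflict. Moreover $K\subseteq K_S$, since a vertex of $K$ forbids neither its own mark nor the mark of another vertex of $K$. Thus $K=K_S$, and there are $(h+1)^c$ choices for $S$.
\end{proof}

\begin{definition}
Consider a marked graph and a set $R$ of vertices. A point is \emph{available} for $R$ if no vertex of $R$ forbids it and no vertex of $R$ has its mark in the block of this point. The set $R$ is \emph{open} if every vertex outside $R$ forbids some point available for $R$. The graph is \emph{$(s,D)$-ample} if, for every point $p$ and every set $S\subseteq\Omega\setminus\{p\}$ with $|S|<s$, at least $D$ vertices have mark $p$ and forbid no point of $S$.
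\end{definition}

\begin{lemma}\label{lem:rich}
Let $s,D\ge1$. In an $(s,D)$-ample marked graph, every open clique with fewer than $s$ vertices is $D$-rich.
\end{lemma}

\begin{proof}
Let $R$ be such a clique, let $S$ be the set of its marks, and let $x\notin R$. Choose a point $p\in A_x$ which is available for $R$. Then $p\notin S$, so at least $D$ vertices $w$ have mark $p$ and forbid no point of $S$. Such a vertex is not in $R$, because its mark is not in $S$. It is adjacent to every vertex of $R$, because $p$ is available and $A_w\cap S=\emptyset$. It differs from $x$ since $p_x\notin A_x$, and it conflicts with $x$ since $p\in A_x$.

Thus every vertex outside $R$ conflicts with at least $D$ vertices of $N(R)$. Some vertex lies outside $R$, because every point is a mark and two vertices with distinct marks in one block conflict. Hence $N(R)$ is not empty, and $R$ is $D$-rich.
\end{proof}

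\section{Lower bounds for all pivot rules}\label{sec:lower}

\subsection{An explicit family}

We take as forbidden sets the curves of polynomials, as in the cover-free families of Kautz and Singleton \cite{KS64}. The resulting graphs remain hard when the pruning test is strengthened as follows. An execution has \emph{look-ahead $\lambda$} if a call may also end its loop when there are at most $\lambda$ vertices of $X$ such that every clique contained in $P$ lies in the neighborhood of one of them. This test is sound, since no maximal clique then remains to be found in the call. For $\lambda=1$ it is the test of Definition~\ref{def:backtracking}.

\begin{theorem}\label{thm:explicit}
For every power of two $c\ge4$, there is an explicit graph $G$ with $n=2^{\Theta(c\log c)}$ vertices and at most $n$ maximal cliques such that
\[
B^*(G)\ge n^{c/4}=n^{\Omega(\log n/\log\log n)}.
\]
On this graph, every execution with look-ahead $c/4$ makes at least $n^{c/8}$ calls.
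\end{theorem}

\begin{proof}
Let $\F$ be the field with $q=2c^2$ elements, and split $\F$ into $c$ parts of size $2c$. The points are the elements of $\F^2$. Two points are in the same block if their first coordinates are in the same part, so that $h=2cq=4c^3$.

For a polynomial $f=\sum_{i<2c}f_iT^i$ over $\F$, let
\[
p_f=(f_{2c-1},f_{2c-2})\qquad\text{and}\qquad A_f=\{(\xi,f(\xi)):\xi\in\F\}.
\]
Let $G$ be the marked graph whose vertices are the polynomials $f$ with $p_f\notin A_f$. Among the $q^{2c-2}$ polynomials with a given mark, exactly a fraction $1/q$ pass through a given point, as one sees by varying the constant coefficient. Hence $n=q^{2c}(1-1/q)$. By Lemma~\ref{lem:few},
\[
\alpha\le(4c^3+1)^c\le(q^2/2)^c\le n.
\]

Let $s=c/2+1$ and $D=q^{2c-2}/2$. The graph is $(s,D)$-ample, since the fraction of the polynomials with mark $p$ which pass through a point of $S\cup\{p\}$ is at most $s/q\le1/2$.

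Every set $R$ of at most $c/2$ vertices is open. Indeed, let $f\notin R$ be a vertex. The point $(\xi,f(\xi))$ lies in a block containing a mark of $R$ for at most $(c/2)\cdot2c=c^2$ values of $\xi$. It is forbidden by a vertex of $R$ for at most $(c/2)(2c-1)<c^2$ values of $\xi$, because two distinct polynomials agree on at most $2c-1$ values. Since $q=2c^2$, some point of $A_f$ is available.

By Lemma~\ref{lem:rich}, every clique with at most $c/2$ vertices is $D$-rich. Let $M=q^c$. Then $sM\le D$ and $M\ge\sqrt n$, and Lemma~\ref{lem:count} gives $B^*(G)\ge M^s/2\ge n^{c/4}$.

Consider now an execution with look-ahead $\lambda=c/4$. Define early calls as in Lemma~\ref{lem:count}, and take an early call of depth at most $c/4$ which has made fewer than $M$ calls. Then $|X|<D$, and so $P\neq\emptyset$. Given $x_1,\dots,x_\lambda\in X$, we build a clique $K\subseteq P$, starting from $K=\emptyset$. For $i=1,\dots,\lambda$, if $x_i\in N(R\cup K)$, we add to $K$ a vertex of $N(R\cup K)\setminus X\subseteq P$ which conflicts with $x_i$. Such a vertex exists because $R\cup K$ has at most $c/2$ vertices and is thus $D$-rich. At the end, every $x_i$ conflicts with a vertex of $K$, so the call cannot end its loop. Hence every early call of depth at most $c/4$ makes at least $M$ calls, and there are at least $M^{c/4}\ge n^{c/8}$ calls in total.
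\end{proof}

\subsection{The optimal exponent}

To reach the constant of Theorem~\ref{thm:main}, we need blocks with only $(\log n)^{1+o(1)}$ points. We use random forbidden sets, and we ask only that almost all small sets be open.

\begin{lemma}\label{lem:random}
Let $n,c,h,s$ be integers with $1\le s<c$, $h\ge2$ and $n\ge6c^2h$, and let $M=\lfloor n/(6c^2h)\rfloor$. Assume that
\begin{align}
\frac{n}{8ech}&\ge c\ln(ch+1)+1,\label{eq:ample}\\
\frac{(c-s)h}{ec}&\ge c\ln(12c^2h)+\ln(4c^2n).\label{eq:open}
\end{align}
Then there is a graph $G$ with $n$ vertices and at most $(h+1)^c$ maximal cliques such that $B^*(G)\ge M^s/2$.
\end{lemma}

\begin{proof}
We build a random marked graph on $n$ vertices. Every vertex chooses its mark uniformly in $\Omega$, and forbids each other point with probability $1/c$. All these choices are independent. We will use that $(1-1/c)^j\ge1/e$ for $j\le c-1$.

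We first show that the graph is likely to be ample. Fix a point $p$ and a set $S\subseteq\Omega\setminus\{p\}$ with $|S|<s$. A vertex has mark $p$ and forbids no point of $S$ with probability at least $1/(ech)$. By Chernoff's bound, the number of such vertices is at least $n/(2ech)\ge sM$, except with probability at most $\exp(-n/(8ech))$. There are at most $(ch+1)^c$ pairs $(p,S)$. By \eqref{eq:ample}, the graph fails to be $(s,sM)$-ample with probability at most $1/e$.

We next count the sets which are not open. Fix a set $R$ of $j<s$ vertices and a vertex $x\notin R$, and condition on all the marks. At least $c-s$ blocks contain no mark of $R\cup\{x\}$. Each point of these blocks is forbidden by $x$ and by no vertex of $R$ with probability $\frac1c(1-\frac1c)^j\ge\frac1{ec}$, independently of the other points. By \eqref{eq:open}, the probability that $x$ forbids no available point is at most
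\[
\exp\Bigl(-\frac{(c-s)h}{ec}\Bigr)\le\frac{(12c^2h)^{-c}}{4c^2n}\le\frac1{4c^2n}\Bigl(\frac Mn\Bigr)^{j},
\]
where the last step uses $M\ge n/(12c^2h)$. We sum over $x$ and over the at most $n^j$ sequences of $j$ distinct vertices. The expected number of these sequences whose set is not open is at most $M^j/(4c^2)$. By Markov's inequality, this number exceeds $M^j/(2s)$ with probability at most $1/(2c)$. The probability that this happens for some $0\le j<s$ is therefore at most $1/2$.

Since $1/e+1/2<1$, some outcome avoids both failures. By Lemma~\ref{lem:rich}, it satisfies the hypothesis of Lemma~\ref{lem:count}. Lemma~\ref{lem:few} bounds its number of maximal cliques.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $a=a(n)$ satisfy $\log a/\log\log n\to\infty$ and $\log a\le(\log n)^{1+o(1)}$. For every large $n$, there is a graph $G$ with $n$ vertices and at most $a$ maximal cliques such that
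\[
B^*(G)\ge a^{(1-o(1))\log n/\log\log n}.
\]
\end{theorem}

\begin{proof}
Let $\ell=\log\log n$ and $\Lambda=\max(\log n,\log a)$, so that $\Lambda=(\log n)^{1+o(1)}$. Set
\[
h=\lceil\Lambda\ell^2\rceil,\qquad c=\Bigl\lfloor\frac{\log a}{\log(h+1)}\Bigr\rfloor,\qquad s=c-\lceil c/\ell\rceil.
\]
Then $(h+1)^c\le a$ and $\log(h+1)=(1+o(1))\ell$. By the hypothesis on $a$, $c$ tends to infinity. Hence $1\le s<c$ for large $n$, and $s=(1-o(1))(\log a)/\ell$.

Both $c$ and $h$ are polylogarithmic in $n$, so \eqref{eq:ample} holds and $M=n^{1-o(1)}$. The left side of \eqref{eq:open} is at least $\Lambda\ell/e$. Since $c\le h$, its right side is $O(c\log(h+1)+\log n)=O(\Lambda)$. Thus \eqref{eq:open} holds for large $n$, and Lemma~\ref{lem:random} gives
\[
\log B^*(G)\ge s\log M-1=(1-o(1))\,\frac{\log a\,\log n}{\log\log n}.\qedhere
\]
\end{proof}

With many more blocks, the same lemma bounds the time spent per maximal clique.

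\begin{theorem}\label{thm:perclique}
For every large $n$, there is a graph $G$ with $n$ vertices and $\alpha$ maximal cliques such that $B^*(G)\ge2^{n^{1/5}}\alpha$.
\end{theorem}

\begin{proof}
Take $c=\lfloor n^{1/5}\rfloor$, $s=\lfloor3c/4\rfloor$ and $h=\lceil c\log^2n\rceil$. The two sides of \eqref{eq:ample} are $n^{3/5-o(1)}$ and $n^{1/5+o(1)}$. The two sides of \eqref{eq:open} are $\Omega(c\log^2n)$ and $O(c\log n)$. Thus Lemma~\ref{lem:random} applies, with $M=n^{2/5-o(1)}$. It gives $B^*(G)\ge n^{(3/10-o(1))c}$ and $\alpha\le n^{(1/5+o(1))c}$. The ratio of these bounds is $n^{(1/10-o(1))c}$, which exceeds $2^{n^{1/5}}$ for large $n$.
\end{proof}

In particular, every pivot rule has delay $2^{\Omega(n^{1/5})}$. This removes the assumption $\mathrm{P}\ne\mathrm{NP}$ from the impossibility result of \cite{CT22}.

\section{An optimal pivot rule}\label{sec:upper}

\subsection{Frequent vertices and traces}

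Fix a graph $G$ and a real number $L>1$. For a clique $W$, let $\cK(W)$ be the set of maximal cliques containing $W$, and let $\mu(W)=|\cK(W)|$. Thus $1\le\mu(W)\le\alpha$.

\begin{definition}
A vertex is \emph{frequent} for $W$ if it lies in more than $\mu(W)/L$ members of $\cK(W)$. We let $Q(W)$ be the set of these vertices, and we note that $W\subseteq Q(W)$. The \emph{trace} of a clique $R\supseteq W$ is
\[
T_W(R)=Q(W)\cap\bigl(R\cup N(R)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:traces}
For every clique $W$, the cliques containing $W$ have at most $\alpha^L$ distinct traces.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of these traces, and let $\mu=\mu(W)$. We apply Lemma~\ref{lem:shearer} with $U=Q(W)$ and with the $\mu$ sets $K\cap Q(W)$, for $K\in\cK(W)$. Every element of $U$ lies in at least $t=\mu/L$ of them.

Fix $K\in\cK(W)$ and a clique $R\supseteq W$. The set $R\cup(T_W(R)\cap K)$ is a clique, so it is contained in some maximal clique $K'$. Since $K'$ contains $R$, we have $K'\subseteq R\cup N(R)$. The two inclusions give
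\[
T_W(R)\cap K=K'\cap K\cap Q(W).
\]
Hence $T_W(R)\cap K$ takes at most $\alpha$ values when $R$ varies. Lemma~\ref{lem:shearer} gives $|\cF|^{\mu/L}\le\alpha^{\mu}$.
\end{proof}

\subsection{The rule}

We attach to every call of Algorithm~\ref{alg:bk} a set $W\subseteq R$, called its \emph{base}. The first call has base $\emptyset$. Any other call starts from the base $W$ of its parent and, as long as $R\not\subseteq Q(W)$, adds to $W$ a vertex of $R\setminus Q(W)$. Every addition enlarges $W$ and divides $\mu(W)$ by at least $L$. Therefore the base of every call satisfies
\begin{equation}\label{eq:base}
W\subseteq R\subseteq Q(W)\qquad\text{and}\qquad|W|\le d,\quad\text{where }d=\frac{\log\alpha}{\log L}.
\end{equation}

Consider a call with base $W$, and let $P$ and $X$ be its sets when it starts. The call is \emph{forced} if some vertex of $X$ is adjacent to all the vertices of $P\cap Q(W)$, and it is \emph{free} otherwise. The rule is the following.
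\begin{quote}
In a forced call, take as pivot a vertex of $X$ adjacent to all the vertices of $P\cap Q(W)$. In a free call, take any pivot. Run the loop in any order.
\end{quote}

\begin{lemma}\label{lem:forced}
The base of a child of a forced call strictly contains the base of this call.
\end{lemma}

\begin{proof}
The child adds to $R$ a candidate $v$ which is not adjacent to the pivot. Thus $v\notin Q(W)$, and the computation of the base of the child adds at least one vertex.
\end{proof}

\begin{lemma}\label{lem:free}
If two distinct free calls have the same base $W$ and their cliques have the same trace, then one of them is an ancestor of the other.
\end{lemma}

\begin{proof}
Assume that neither is an ancestor of the other, and let $(R_1,P_1,X_1)$ and $(R_2,P_2,X_2)$ be their sets when they start. Number them so that, in their lowest common ancestor, the vertex $v$ leading to the first call is handled before the vertex leading to the second. Then $v\in R_1$. Moreover $v\notin R_2\cup P_2$, since $v$ has left the candidates before the second branch starts.

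We claim that some $w\in T_W(R_2)$ conflicts with $v$. If $v\in N(R_2)$, then $v\in X_2$. Since the second call is free, $v$ conflicts with some $w\in P_2\cap Q(W)$, and this vertex is in $T_W(R_2)$. If $v\notin N(R_2)$, then $v$ conflicts with some $w\in R_2$, and $w\in T_W(R_2)$ by \eqref{eq:base}. This proves the claim.

As $w$ conflicts with $v\in R_1$, it does not belong to $R_1\cup N(R_1)$. Hence $w\notin T_W(R_1)$, and the two traces differ.
\end{proof}

\begin{theorem}\label{thm:upper}
For every graph and every $L>1$, Algorithm~\ref{alg:bk} with the above rule makes at most $5n^3\alpha^{L+\log n/\log L}$ calls. In particular,
\[
B(G)\le5n^3\,\alpha^{(1+o(1))\log n/\log\log n},
\]
where the term $o(1)$ depends only on $n$.
\end{theorem}

\begin{proof}
Let $0\le j\le\min(d,n)$ be an integer. There are at most $n^j$ bases of size $j$, and at most $\alpha^L$ traces for each of them by Lemma~\ref{lem:traces}. By Lemma~\ref{lem:free}, the free calls with a given base and a given trace lie on one path from the root, so there are at most $n+1$ of them. Hence at most $(n+1)n^j\alpha^L$ free calls have a base of size $j$.

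The first call is free, because its set $X$ is empty. We charge every other call to its closest proper ancestor which is free. Consider a free call with a base of size $j$. A call charged to it is reached by one step out of this free call, followed by $i\ge0$ steps out of forced calls. Bases never shrink along a path, so Lemma~\ref{lem:forced} and \eqref{eq:base} give $j+i\le d$. Every call has at most $n$ children, so the number of calls charged to this free call is at most
\[
n\sum_{0\le i\le d-j}n^i\le2n^{d-j+1}.
\]
Summing over the at most $n+1$ values of $j$, the total number of calls is at most
\[
1+(n+1)\cdot(n+1)\alpha^L\cdot2n^{d+1}\le5n^3\alpha^Ln^d.
\]
The first claim follows from $n^d=\alpha^{\log n/\log L}$. For the second one, take $L=\log n/(\log\log n)^2$ when $n$ is large. Then $L=o(\log n/\log\log n)$ and $\log L=(1-o(1))\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
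The lower bound is Theorem~\ref{thm:lower}, since $B(G)\ge B^*(G)$. The upper bound is Theorem~\ref{thm:upper}. Indeed, $5n^3=a^{O(\log n/\log a)}$, and $\log n/\log a=o(\log n/\log\log n)$ by hypothesis.
\end{proof}

The same estimate therefore holds with $B^*$ in place of $B$. In other words, the freedom to branch on any candidate gains nothing over a well chosen pivot, to first order in the exponent. Note also that the sets $Q(W)$ can be computed in time $\poly(n)\alpha$ and polynomial space with the algorithm of \cite{TIAS77}. The bound of Theorem~\ref{thm:upper} thus also holds for the running time, up to a factor $\poly(n)$.

\section{The greedy rule}\label{sec:greedy}

We now show that the greedy rule can be exponential on graphs with few maximal cliques. The first pivot of our graph sends many vertices to $X$. These vertices are then chosen as pivots one after the other, and nearly all of them double the number of calls.

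Let $t\ge2$. The graph $H_t$ has a vertex $o$ and, for every $i\in\mathbb{Z}/2t\mathbb{Z}$, six vertices $x_i$, $w_i$, $z_i$, $y_{i,1}$, $y_{i,2}$, $y_{i,3}$. We speak of $x$-vertices, $w$-vertices, and so on. All pairs are adjacent, except for the following conflicts.
\begin{enumerate}
\item The vertex $o$ conflicts with every $x$-vertex.
\item Two vertices $x_i$ and $x_j$ conflict if $i\ne j$ and $i,j$ have the same parity.
\item The vertex $x_i$ conflicts with $w_i$ and $w_{i+1}$.
\item The vertex $w_i$ conflicts with $y_{i,1}$, $y_{i,2}$ and $y_{i,3}$, and any two $y$-vertices conflict.
\item Every $z$-vertex conflicts with every $x$-vertex and with every $w$-vertex.
\end{enumerate}

\begin{theorem}\label{thm:greedy}
The graph $H_t$ has $n=12t+1$ vertices and at most $n^3$ maximal cliques. With the greedy rule, Algorithm~\ref{alg:bk} makes at least $2^{t-2}$ calls on $H_t$, for every way of breaking ties and of ordering the loops.
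\end{theorem}

\begin{proof}
A maximal clique contains at most one $x$-vertex of each parity and at most one $y$-vertex. It contains all the $z$-vertices or none, since they are pairwise adjacent and have the same conflicts. The remaining vertices, namely $o$ and the $w$-vertices, are pairwise adjacent, so these choices determine the maximal clique. Hence $\alpha\le2(t+1)^2(6t+1)\le n^3$.

Call $|P\setminus N(u)|$ the \emph{cost} of a vertex $u\in P\cup X$. In the first call, $o$ has cost $2t+1$. The $x$-, $w$-, $y$- and $z$-vertices have costs $3t+3$, $2t+6$, $6t+1$ and $4t+1$ respectively. The pivot is thus $o$, and the loop runs over $o$ and the $x$-vertices.

Let $x_j$ be the last $x$-vertex of this loop. In the call for $x_j$, the set $P$ consists of all the $y$-vertices and of all the $w$-vertices except $w_j$ and $w_{j+1}$. The set $X$ consists of the $t$ vertices $x_i$ whose index has the parity opposite to $j$. For such a vertex, let $C_i$ be the set of its conflicts in this set $P$. The sets $C_i$ are pairwise disjoint sets of $w$-vertices. The sets $C_{j-1}$ and $C_{j+1}$ have one element, and the other $t-2$ sets have two.

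Say that a call below this one, or this call itself, is \emph{regular} if the following holds when it starts.
\begin{enumerate}
\item[(a)] The set $P$ contains only $w$- and $y$-vertices, and $X$ contains only $w$-vertices and vertices $x_i$ of the parity opposite to $j$.
\item[(b)] For every $w_i\in P\cup X$, the vertices $y_{i,1}$, $y_{i,2}$ and $y_{i,3}$ are in $P$.
\item[(c)] For every $x_i\in X$, the set of its conflicts in $P$ is $C_i$.
\end{enumerate}
The call for $x_j$ is regular. Consider a regular call in which $X$ contains an $x$-vertex. By (c), the $x$-vertices have cost at most $2$. By (b), the $w$-vertices have cost at least $3$. By (c) and (b), $P$ contains at least three $y$-vertices, so the $y$-vertices have cost at least $3$. The pivot is therefore some $x_i\in X$, and the loop runs over $C_i$.

Consider the child for a vertex $w\in C_i$. Its set $X$ has lost $x_i$ and no other $x$-vertex, and it may have gained the other vertex of $C_i$. Its set $P$ has lost only $w$, the three $y$-vertices conflicting with $w$, and possibly the other vertex of $C_i$. Since $w$ is now in $R$, the child is regular.

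By induction on the number of $x$-vertices in $X$, a regular call has $\prod_{x_i\in X}|C_i|$ descendants, possibly including itself, which are the first on their path to have no $x$-vertex in $X$. For the call for $x_j$, this product is $2^{t-2}$.
\end{proof}

By Theorem~\ref{thm:upper}, the graph $H_t$ admits pivots for which the number of calls is quasi-polynomial. The exponential behavior is thus due to the rule. It persists in the variant of \cite{ELS13}, whose first call handles all the vertices in a degeneracy ordering, that is, an ordering in which every vertex has at most $k$ later neighbors.

\begin{corollary}\label{cor:els}
For infinitely many $k$, there is a graph of degeneracy $k$ with $2k+1$ vertices and $O(k^4)$ maximal cliques on which the algorithm of \cite{ELS13} makes $2^{\Omega(k)}$ calls, for every degeneracy ordering.
\end{corollary}

\begin{proof}
Let $k=12t+1$. Add to $H_t$ an independent set of $k+1$ new vertices, each adjacent to all the vertices of $H_t$. This multiplies the number of maximal cliques by $k+1$. The new vertices have degree $k$ and the old ones have larger degree. The degeneracy is thus at least $k$, and placing the new vertices first shows that it is exactly $k$. Every degeneracy ordering starts with a vertex of degree at most $k$, hence with a new vertex. The call for this vertex has $P=V(H_t)$ and $X=\emptyset$, and Theorem~\ref{thm:greedy} applies.
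\end{proof}

Consequently, in any bound of the form $f(k)\poly(n,\alpha)$ for this variant, the function $f$ must be exponential.

\section{Application to link streams}\label{sec:streams}

A link stream is a set of links $(b,e,u,v)$, each of which joins the vertices $u$ and $v$ during the time interval $[b,e]$. A clique is a pair $(C,I)$, where $|C|\ge2$ and every two vertices of $C$ are joined throughout the interval $I$. It is maximal if neither $C$ nor $I$ can be enlarged.

We use the following features of the algorithm of Baudin, Magnien and Tabourier \cite{BMT24}. For every link $(b,e,u,v)$, it starts a recursion with $R=\{u,v\}$, with $X=\emptyset$, and with $P$ equal to the set of common neighbors of $u$ and $v$ at time $b$. It avoids the links starting at $b$ that it has already handled. Its pivot allows it to skip the candidates which are adjacent to the pivot and satisfy a condition on end times. This condition always holds if all the links end at the same time. In that case, the recursion of a link which is the only one to start at its start time is an execution of Algorithm~\ref{alg:bk} on the graph of the common neighbors.

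Given a graph $G=(V,E)$, we build a link stream $\cL_G$ with two additional vertices $u_1$ and $u_2$. It has a link $(0,2,u,v)$ for every edge $uv$ of $G$, the links $(0,2,u_1,v)$ and $(0,2,u_2,v)$ for every $v\in V$, and the link $(1,2,u_1,u_2)$.

\begin{lemma}\label{lem:stream}
The stream $\cL_G$ has between $2n$ and $(n+2)^2$ links, and it has $3\alpha$ maximal cliques. On this stream, the recursion that the algorithm of \cite{BMT24} starts for the link $(1,2,u_1,u_2)$ is an execution of Algorithm~\ref{alg:bk} on $G$.
\end{lemma}

\begin{proof}
The bounds on the number of links are clear. A maximal clique of $\cL_G$ has interval $[1,2]$ if it contains both $u_1$ and $u_2$, and interval $[0,2]$ otherwise. Hence the maximal cliques are $(K\cup\{u_1\},[0,2])$, $(K\cup\{u_2\},[0,2])$ and $(K\cup\{u_1,u_2\},[1,2])$, where $K$ ranges over the maximal cliques of $G$. All the links end at time $2$, only one starts at time $1$, and the common neighbors of $u_1$ and $u_2$ induce $G$.
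\end{proof}

\begin{corollary}\label{cor:stream}
There are link streams with $m$ links and $O(m)$ maximal cliques on which the algorithm of \cite{BMT24} takes time $m^{\Omega(\log m/\log\log m)}$ for every choice of pivots. If the pivot is chosen to skip as many candidates as possible, there are link streams with largest clique size $\omega$ on which $1/r=2^{\Omega(\omega)}$. Both statements hold for arbitrarily large $m$ and $\omega$.
\end{corollary}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:stream} to the graphs of Theorem~\ref{thm:explicit}. For the second one, apply it to $H_t$. The $z$-vertices form a clique, so $\omega=\Theta(t)$. The recursion of the link $(1,2,u_1,u_2)$ follows the greedy rule and has depth at most $n=12t+1$. By Theorem~\ref{thm:greedy}, it has at least $2^{t-2}/(n+1)$ leaves. The stream has at most $3n^3$ maximal cliques, so $1/r\ge2^{t-2}/(3n^3(n+1))$.
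\end{proof}

Thus the bound $1/r\le2^\omega$ of \cite{BMT24} is tight up to the constant in the exponent, even with pivots.

\section{Concluding remarks}\label{sec:conclusion}

On graphs with $n$ vertices and at most $n$ maximal cliques, the best pivots make $n^{(1+o(1))\log n/\log\log n}$ calls in the worst case, and the greedy pivots can be exponential on graphs with polynomially many maximal cliques. Any explanation of the practical speed of the Bron--Kerbosch algorithm must therefore use more about the input than the size of the output. We close with three questions.

The rule of Section~\ref{sec:upper} counts maximal cliques, and so it has no practical value. Is there a rule, computable in time $\poly(n)$ per call, whose number of calls is quasi-polynomial in $n$ and $\alpha$ on all graphs? Theorem~\ref{thm:greedy} shows that minimizing the number of branches is not such a rule.

Theorem~\ref{thm:perclique} gives $2^{n^{1/5}}$ calls per maximal clique. Can this be raised to $2^{\Omega(n)}$ for all rules? Lemma~\ref{lem:count} treats the excluded vertices in the crudest way, and a finer argument seems necessary.

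Finally, Manoussakis \cite{Man26} asks for delay polynomial in the degeneracy $k$ together with polynomial space. We do not answer this question. Since $k<n$, Theorem~\ref{thm:perclique} shows that a backtracking execution cannot reach even a total time $\poly(k,n)\alpha$, so a positive answer requires a different kind of search.

\end{document}
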